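# Tape Diagrams Are Complete for One-Pass Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleene-Cartesian tape diagrams form an algebraic calculus for imperative programs over uninterpreted symbols. We prove that this calculus derives every valid equivalence between *one-pass* programs, in which tested variables are updated in place while control flow and all other assignments are unrestricted. It follows that equivalence of such programs is decidable, and that the laws of tapes suffice for their termination-sensitive non-interference and for the equivalence of deterministic multitape automata. A single copy between tested variables rules out any effective complete calculus.

## 1. Introduction

The search for a complete algebra of programs began in 1958, when Ianov axiomatised the equivalence of flowcharts acting on one indivisible state [Ian58]. His theory lives on in Kleene algebra with tests [KS96]. For programs with several variables, Luckham, Park and Paterson showed that no effective axiomatisation exists [LPP70]. Even variables that interact only through control flow are difficult. They give the deterministic multitape automata of Rabin and Scott [RS59], whose equivalence problem stayed open until Harju and Karhumäki solved it with division rings [HK91].

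Bonchi, Di Giorgio and Di Lavore recently proposed *Kleene-Cartesian tape diagrams* as an algebra of programs with variables [BDD25]. From its laws they derive Hoare logic and several equivalences that mix data and control flow. They note that completeness fails in general, and ask how properties such as non-interference can be proved. This leaves a basic question: for which programs do the laws suffice?

In this paper we prove that they suffice for all *one-pass* programs (Theorem 2.4). The only restriction is that tests apply to variables, and that a tested variable $x$ is changed only by assignments $x:=f(x,e_2,\dots,e_r)$. The number of variables and the control flow are arbitrary. Untested variables may be copied, combined and overwritten at will, and any set of variables may be hidden at the end.

| | Programs | Complete calculus |
|---|---|---|
| [Ian58, KS96] | one indivisible state | Kleene algebra with tests |
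| This work | one-pass | Kleene-Cartesian tapes |
| [LPP70] | arbitrary | no effective one |

*Figure 1. Complete calculi for program equivalence.*

The difficulty is that tapes have no general negation, no subtraction and no built-in counting, whereas the known algorithms for multitape automata rest on noncommutative algebra. We close this gap in three steps.

First, we show that tapes are complete for *Henkin models*, where loops may run for a nonstandard time (Proposition 3.1). Next, we show that along a terminating run the positive language of tapes defines its own negation (Lemma 4.2). This already proves, for arbitrary programs, that first-order invariants add no power to tapes (Proposition 4.4). Finally, a Noetherian argument shows that an identity between two programs on a large input follows from finitely many instances on smaller, locally modified inputs (Lemma 5.2). This induction is simple enough to run inside a Henkin model.

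We obtain decidability (Corollary 7.1) and an answer to the question on non-interference for one-pass programs (Corollary 7.2). Completeness extends neither to inclusions nor to programs with one extra copy assignment (Proposition 7.3).

**Synopsis.** Section 2 recalls the encoding of programs and states the main theorem. Henkin models are introduced in Section 3 and their runs are studied in Section 4. Section 5 develops linear systems over grids, and Section 6 translates programs into such systems. Section 7 proves completeness and its consequences.

## 2. Programs as Tape Diagrams

We fix a finite signature with one sort $A$, function symbols $f\colon A^r\to A$ and predicate symbols $R,\bar R\colon A^r\to 1$. The theory $\mathbb I$ of [BDD25, §9] says that each $f$ is total and single-valued and that $\bar R$ is the complement of $R$. Its models in $\mathbf{Rel}$ are thus first-order structures.

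We write $\le_{\mathbb I}$ and $=_{\mathbb I}$ for derivability from $\mathbb I$ and the laws of Kleene-Cartesian tapes. Derivability is sound, and we use it through the following facts [BDD25, §§3, 4, 6].

- **(K1)** With $\otimes$, tapes form a Cartesian bicategory. Its homsets are distributive lattices, and both $;$ and $\otimes$ preserve finite joins.
- **(K2)** The sum $\oplus$ is a biproduct, so a tape between sums is a matrix of tapes.
- **(K3)** Tapes form a typed Kleene algebra. In particular $\mathit{id}\sqcup r^*;r\le r^*$, and $p;r\le p$ implies $p;r^*\le p$.
- **(K4)** $(r\otimes \mathit{id})^*=r^*\otimes \mathit{id}$.

**Definition 2.1.** A *flowchart* $C$ over a finite nonempty set $X$ of variables has a finite set $Q$ of locations, including $\mathsf{in}$ and $\mathsf{out}$. Every location other than $\mathsf{out}$ carries one instruction: a jump, an assignment $x:=e$ followed by a jump, or a test $R(e_1,\dots,e_r)$ with a target for each outcome.

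Encoding assignments and tests as in [BDD25], one step of $C$ is a $Q\times Q$ matrix of tapes $A^X\to A^X$. The tape $[\![C]\!]$ is the $(\mathsf{in},\mathsf{out})$ entry of its star.

The while programs of [BDD25] are a special case. Their encoding is the usual one into Kleene algebra with tests. A while program and its flowchart have the same guarded strings, so their tapes are provably equal by [KS96].

**Definition 2.2.** A flowchart is *one-pass* if every test has the form $R(x_1,\dots,x_r)$ for variables $x_i$, and every assignment to a variable $x$ that occurs in a test has the form $x:=f(x,e_2,\dots,e_r)$. Such variables are *tested*, and assignments to them are *updates*.

**Example 2.3.**

1. The three program equivalences worked out in [BDD25, §9.1] are between one-pass programs.
2. Let $W_x$ be $\mathsf{while}\ P(x)\ \mathsf{do}\ (x:=\mathit{next}(x);\,u:=g(u,u))$. Then $W_x;W_y$ and $W_y;W_x$ are equivalent one-pass programs. They read $x$ and $y$ in opposite orders, with an unbounded delay.
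3. A deterministic multitape automaton is a one-pass flowchart with one variable per head. It moves by $x:=\mathit{next}(x)$ and reads letters and end markers through unary predicates. If two automata accept only at the end markers, they recognise the same relation iff their flowcharts are equivalent.
4. Take any flowchart and a new variable $z$. Replace each test $R(\bar e)$ by $z:=f_R(z,\bar e)$ followed by a test $B(z)$. The result is one-pass. Two such results are equivalent iff the original flowcharts are logical-termal equivalent in the sense of Itkin [Itk72].

For a set $O\subseteq X$ of *observed* variables, let $\pi_O\colon A^X\to A^O$ be the projection. Flowcharts $C$ and $D$ are *$O$-equivalent* if $[\![C]\!];\pi_O$ and $[\![D]\!];\pi_O$ denote the same relation in every model. That is, from any state either both diverge, or both halt and agree on $O$.

**Theorem 2.4 (Completeness).** *One-pass flowcharts $C$ and $D$ are $O$-equivalent iff $[\![C]\!];\pi_O=_{\mathbb I}[\![D]\!];\pi_O$.*

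The two flowcharts need not test the same variables. The case $O=X$ is the extensional equivalence of [BDD25].

## 3. Henkin Models

A *Henkin model* is a nonempty model $M$ of $\mathbb I$ together with a class of *definable* subsets of the powers $M^k$, subject to two conditions.

- The class contains the sets given by atomic formulas $e=e'$, $R(\bar e)$ and $\bar R(\bar e)$. It is closed under finite conjunction, finite disjunction, existential quantification, and substitution of variables or elements of $M$. For finite $Q$, a subset of $Q\times M^k$ is called definable if all its slices are.
- For every definable binary relation $R$ on $Q\times M^k$ there is a definable relation $R^\circledast$ such that, for each $a$, the set $R^\circledast(a,-)$ is the least *definable* set containing $a$ and closed under $R$.

We refer to this minimality as *induction*. Definable sets need not be closed under complement.

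In a Henkin model, $[\![C]\!]$ relates $a$ to $b$ if $(\mathsf{in},a)\to^\circledast(\mathsf{out},b)$, where $\to$ is the step relation of $C$. Trace-free tapes have their usual meaning.

**Proposition 3.1.** *Let $t,s\colon A^k\to A^l$, with $k+l>0$, be composites of flowchart tapes and trace-free tapes. If $t\subseteq s$ in every Henkin model, then $t\le_{\mathbb I}s$.*

*Proof.* By (K1), tapes can be handled as formulas of coherent logic [BSS18, BDS23]. Every tape between powers of $A$ gives a formula $t(\bar x,\bar y)$, every coherent formula in these atoms is again a tape, and derivability validates the rules of coherent logic with equality.

Fix countably many variables, called constants. For formulas in these, write $\gamma\vdash\delta$ for derivability in a nonempty context containing their constants. The choice of context is irrelevant, since an unused constant can be identified with another one.

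Let $R$ be a $Q\times Q$ matrix of formulas, with parameters $\bar p$. Let $r$ be the tape that takes an $R$-step and leaves $\bar p$ unchanged, and put $R^\circledast(a,b):=r^*((a,\bar p),(b,\bar p))$. Here $a$ and $b$ each consist of an element of $Q$ and a tuple of constants. By (K2) and (K3), we have $\top\vdash R^\circledast(a,a)$ and $R^\circledast(a,b)\wedge R(b,c)\vdash R^\circledast(a,c)$. Moreover,
$$\text{if } P(u)\wedge R(u,v)\vdash P(v)\text{ for all fresh }u,v,\text{ then } P(a)\wedge R^\circledast(a,b)\vdash P(b). \tag{1}$$
To see this, apply (K3) to $r\otimes\mathit{id}$, where $\mathit{id}$ carries the remaining constants of $P$, and then use (K4).

Suppose $t\not\le_{\mathbb I}s$. Starting from $\gamma=t(\bar c,\bar d)$ and $\delta=s(\bar c,\bar d)$, we strengthen $\gamma$ and weaken $\delta$ while keeping $\gamma\nvdash\delta$. Every instance of the following steps is scheduled infinitely often.

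1. Given $\chi$, pass to $(\gamma\wedge\chi,\delta)$ or to $(\gamma,\delta\vee\chi)$. By distributivity one of them is allowed.
2. If $\gamma\vdash\exists z\,\psi(z)$, pass to $(\gamma\wedge\psi(c),\delta)$ with $c$ fresh.
3. If $\gamma\vdash P(a)\wedge R^\circledast(a,b)$ and $P(b)\vdash\delta$, pass to $(\gamma\wedge P(u)\wedge R(u,v),\ \delta\vee P(v))$, where $u,v$ consist of fresh constants and suitable elements of $Q$.

If no choice in step 3 were allowed, then $P':=\delta\vee(\gamma\wedge P)$ would satisfy the premise of (1). We would get $\gamma\vdash P'(b)\vdash\delta$, a contradiction.

Call a formula *true* if it follows from some $\gamma$ of the construction. By step 1, every formula either is true or entails some $\delta$, and never both. Let $M$ be the set of constants modulo true equalities. Truth commutes with $\wedge$, with $\vee$ by step 1, and with $\exists$ by step 2. Hence $M$ is a model of $\mathbb I$.

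Take as definable the sets given by formulas. Step 3 yields induction: if $P$ contains $a$ but not all of $R^\circledast(a,-)$, then $P$ is not closed under $R$. So $M$ is a Henkin model in which $t(\bar c,\bar d)$ holds and $s(\bar c,\bar d)$ fails. ∎

## 4. Counting along a Run

We now fix a Henkin model $M$.

**Lemma 4.1.** *Let $\to$ be a definable partial function and let $T=\{c\mid a\to^\circledast c\}$. Any two elements of $T$ are comparable under $\to^\circledast$. If some element has no successor, then $T$ is linearly ordered, with $\to$ as successor function and a definable strict order.*

*Proof.* Write $c<e$ for $c\to c'\to^\circledast e$. By induction, $\to^\circledast$ is transitive, and $c\to^\circledast e$ iff $c=e$ or $c<e$. So for fixed $e\in T$, the points comparable with $e$ include $a$ and are closed under $\to$. This proves comparability.

If $b\in T$ has no successor, every element of $T$ reaches $b$. If $c<c$ held for some $c\in T$, then $\{e\mid e<c\}$ would contain $c$ and be closed under $\to$. It would then contain $b$, which is impossible. ∎

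A *ruler* is a definable linear order with first and last elements, whose strict order and successor are definable, and whose definable subsets satisfy successor induction. Thus a terminating run of a flowchart is a ruler. Finite concatenations and lexicographic products of rulers are rulers, by nested induction.

**Lemma 4.2.** *The complement of a definable subset of a ruler is definable.*

*Proof.* Extend the ruler $I$ by two top elements $e<e+1$. For definable $P\subseteq I$, let $\mathrm{Cnt}_P(i,c)$ say that $(i,c)$ is reachable from $(0,0)$ by the steps
$$(i,c)\to(i+1,c)\ \text{ for } i\in I,\qquad (i,c)\to(i+1,c+1)\ \text{ for } i\in P.$$
Informally, at least $c$ elements below $i$ lie in $P$.

By induction, $\mathrm{Cnt}_P(e,0)$ holds, and $\mathrm{Cnt}_P(i,c)$ implies $c\le i$. By induction again, there is a $c$ such that $\mathrm{Cnt}_P(e,c)$ holds and $\mathrm{Cnt}_P(e,c+1)$ fails. We claim that
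$$v\notin P\iff \mathrm{Cnt}_{P\setminus\{v\}}(e,c).$$
The right-hand side is definable in $v$, with $c$ as a parameter. Indeed, $i\ne v$ is definable on a ruler, and $v$ can be carried along as a further component.

If $v\notin P$, the two step relations coincide and the right-hand side holds. If $v\in P$, consider the set of pairs $(i,c')$ such that
$$\big(i\le v\wedge \mathrm{Cnt}_P(i,c')\big)\ \vee\ \big(v<i\wedge \mathrm{Cnt}_P(i,c'+1)\big).$$
It contains $(0,0)$ and is closed under the steps for $P\setminus\{v\}$. So the right-hand side would imply $\mathrm{Cnt}_P(e,c+1)$, which fails. ∎

Given a terminating run $T$, let $\mathbf N=\mathbb N\times T$ be ordered lexicographically. We call its elements *numbers*, and identify its initial copy of $\mathbb N$ with the *standard* numbers. A *segment* is a ruler $\{0,\dots,k\}\times T$. A relation involving numbers is called definable if its restriction to each segment is.

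**Corollary 4.3.** *Definable relations on $\mathbf N$ are closed under Boolean operations and bounded quantifiers. Every nonempty definable set of numbers has a least element. For a definable function $g$ on $Q\times M^k$, the iterate $g^t(a)$ is a definable function of $t\in\mathbf N$ and $a$.*

*Proof.* The first claim is Lemma 4.2 for powers of a segment. The second follows by induction. For the third, follow the steps $(t,c)\to(t+1,g(c))$ within a segment. Each $t$ is reached by induction, and only once by Lemma 4.1. ∎

Iterating the successor defines addition. Sums stay in $\mathbf N$, because translation by one copy of $T$ commutes with the successor. Likewise, the configuration of any flowchart at time $t$ is definable, and so is the number of earlier steps with a given definable property. Elementary facts about these notions follow by the usual inductions.

Before returning to one-pass programs, we record a consequence for all programs. The Hoare logic treated in [BDD25] has quantifier-free assertions. Quantified invariants turn out to be harmless.

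**Proposition 4.4.** *Let $C$ be any flowchart and let $P,P'\colon A^X\to1$ encode quantifier-free predicates. Suppose the locations of $C$ carry first-order formulas $I_q$ such that $P\Rightarrow I_{\mathsf{in}}$, $I_{\mathsf{out}}\Rightarrow P'$, and the verification condition of every instruction are logically valid. Then $P^\dagger;[\![C]\!]\le_{\mathbb I}P'^\dagger$.*

*Proof.* Take a terminating run $T$, in a Henkin model, from a state satisfying $P$. Let $M'$ be the set of values taken along $T$ by the variables and by the subexpressions of $C$, $P$ and $P'$. It is the image of a segment under a definable map.

Make $M'$ a structure by restricting the predicates and redirecting to a fixed element every function value outside $M'$. By Lemma 4.2, each first-order formula over $M'$ pulls back to a definable relation on the segment. The expressions of $C$, $P$ and $P'$ keep their values along $T$. So induction on time shows that the annotation holds in $M'$ throughout the run, and $P'$ holds at the end. Now apply Proposition 3.1. ∎

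### 4.1. Terms and paths

The *paths* of a term are the words defined by
$$\mathrm{Paths}(x)=\{x\},\qquad \mathrm{Paths}(f(t_1,\dots,t_r))=\{f\}\cup\bigcup_i \mathrm{Paths}(t_i)\cdot i.$$
A path names a node by its label and then climbs to the root.

Executing assignments symbolically produces terms over the variables $X$. For a definable sequence of assignments, possibly of nonstandard length, we represent these terms by a graph. Its nodes are the variables and the occurrences of function symbols in the executed right-hand sides. Labels and children are definable, and children precede their parents.

A definable word $g\,i_k\cdots i_1$ is a path of a node if the walk down from that node along $i_1,\dots,i_k$ ends at a node labelled $g$. This property is definable by Corollary 4.3. Given an initial state, each node also has a definable value in $M$.

**Lemma 4.5.** *Take two definable sequences of assignments, executed from the same state, and a node of each. If their values differ, some definable word is a path of the first node and not of the second.*

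*Proof.* If two nodes have different values but equal labels, then the label is a function symbol and some pair of corresponding children has different values. Move to the first such pair. This move is a definable partial function by Lemma 4.2. It descends, so its iteration stops, at two nodes with different labels. Take the first of these labels, followed by the chosen indices in reverse order. ∎

## 5. Linear Systems over Grids

A *grid* has finitely many *coordinates* and finitely many *fields*. Each field $\varphi$ depends on a set $J_\varphi$ of coordinates. A *cell* is a pair $(\varphi,p)$ with $p\in\mathbf N^{J_\varphi}$, and a *labelling* $L$ is a definable map from cells to $\{0,1\}$.

For a vector $a$ with one entry per coordinate, let $|a|$ be the sum of its entries. Put $(\varphi,p)+a=(\varphi,p+a|_{J_\varphi})$, and define the *shift* by $(\sigma^aL)(\gamma)=L(\gamma+a)$. For standard $k\ge1$, let $B_k$ be the finite set of cells with all entries below $k$. If $v$ labels a finite set of cells, $L[v]$ denotes $L$ overwritten by $v$.

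**Definition 5.1.** A *linear system* consists of a standard number $w\ge1$, a finite set $H$ of nonzero standard vectors with $|h|\le w$, and square rational matrices $G_h(u)$ for $h\in H$ and $u\in\{0,1\}^{B_w}$. A *solution* assigns a rational vector $U(L,m)$ to each labelling $L$ and number $m$ so that
$$U(L,m)=\sum_{h\in H}G_h(L|_{B_w})\,U(\sigma^hL,\,m-|h|)\qquad\text{whenever } m\ge w.$$

The next lemma is the algebraic core of the paper. Its proof takes place outside the Henkin model. Only its conclusion, a condition on finitely many values, is used inside.

**Lemma 5.2.** *For every linear system and rational row vector $\alpha$ there is a standard $k$ with the following property. Let $U$ be a solution, $\Phi=\alpha U$, $L$ a labelling and $m\ge k$. If*
$$\Phi(\sigma^a(L[v]),\,m-|a|)=0\qquad\text{for all } v\in\{0,1\}^{B_k}\text{ and }0<|a|\le k,$$
*then $\Phi(L,m)=0$.*

*Proof.* Put $W=B_w$. Let $\mathbb F$ be the field of rational functions over $\mathbb Q$ in one indeterminate $y_\gamma$ for each standard cell $\gamma$. Standard shifts act on $\mathbb F$ by the injective endomorphisms $\sigma^a(y_\gamma)=y_{\gamma+a}$. Write $y_\gamma^{[1]}=y_\gamma$ and $y_\gamma^{[0]}=1-y_\gamma$, and let $y^{[v]}=\prod_\gamma y_\gamma^{[v(\gamma)]}$.

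*A relation over a skew polynomial ring.* Define a row $\alpha'$ and matrices $E_h$ over $\mathbb F$, in blocks indexed by $u,u'\in\{0,1\}^W$:
$$\alpha'_u=y^{[u]}\alpha,\qquad (E_h)_{u,u'}=G_h(u)\prod_{\substack{\gamma\in W\\ \gamma+h\in W}}[\,u'(\gamma)=u(\gamma+h)\,]\prod_{\substack{\gamma\in W\\ \gamma+h\notin W}}y_{\gamma+h}^{[u'(\gamma)]}.$$
Let $S$ be the ring of polynomials over $\mathbb F$ in commuting variables $Z_h$, for $h\in H$, with $Z_hc=\sigma^h(c)Z_h$ for $c\in\mathbb F$. Put $E=\sum_hE_hZ_h$ and $\rho_i=\alpha'E^i$. The row $\rho_i$ is homogeneous of degree $i$.

Rows over $S$ of a fixed length satisfy the ascending chain condition on left submodules. Indeed, fix a monomial order. The leading monomials of a submodule are closed under multiplication by the $Z_h$, because the $\sigma^h$ are injective. A strictly larger submodule has strictly more leading monomials, because $\mathbb F$ is a field. So Dickson's lemma applies.

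Hence some $\rho_t$ lies in the left submodule generated by the earlier rows. Taking homogeneous parts gives
$$\rho_t=\sum_{i<t}\ \sum_{|\nu|=t-i}c_{i,\nu}\,Z^\nu\rho_i\qquad\text{with } c_{i,\nu}\in\mathbb F. \tag{2}$$
We take $k=(t+1)w$.

*Averaging.* For a function $\Psi$ of a labelling and a number, and for $|a|\le tw$, define the polynomial
$$\langle\Psi\rangle_a=\sum_{v\in\{0,1\}^{B_k}}y^{[v]}\,\Psi(\sigma^a(L[v]),\,m-|a|).$$
Formally this is an expectation, with the cells of $B_k$ labelled independently. Put $U^u(L',m')=U(L'[u],m')$ for $u\in\{0,1\}^W$, and let $V_a$ be the column with blocks $\langle U^u\rangle_a$. Note that $U^u$ ignores the cells of its argument in $W$.

We have $U(L',m')=\sum_u[\,L'|_W=u\,]\,U^u(L',m')$. In each summand the two factors depend on disjoint cells, so their averages multiply. Thus
$$\langle\Phi\rangle_a=\sigma^a(\alpha')\,V_a. \tag{3}$$

Next, $\sigma^h(L'[u])$ agrees with $\sigma^hL'$ outside $W$. At $\gamma\in W$ it equals $u(\gamma+h)$ if $\gamma+h\in W$, and $L'(\gamma+h)$ otherwise. The function $U^{u'}(\sigma^hL',-)$ ignores these cells $\gamma+h$. Averaging the equation of Definition 5.1 at $L'[u]$, for $L'=\sigma^a(L[v])$, therefore gives
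$$V_a=\sum_h\sigma^a(E_h)\,V_{a+h}\qquad\text{for } |a|\le(t-1)w. \tag{4}$$

*Conclusion.* Put $a(\nu)=\sum_h\nu_hh$. On rows of degree at most $t$, define the $\mathbb F$-linear map
$$\mathrm{ev}\Big(\sum_\nu r_\nu Z^\nu\Big)=\sum_\nu r_\nu V_{a(\nu)}.$$
By (4), $\mathrm{ev}(\rho E)=\mathrm{ev}(\rho)$ for $\rho$ of degree less than $t$. With (3), this gives $\mathrm{ev}(Z^\nu\rho_i)=\langle\Phi\rangle_{a(\nu)}$ whenever $|\nu|+i\le t$. Applying $\mathrm{ev}$ to (2),
$$\langle\Phi\rangle_0=\sum_{i,\nu}c_{i,\nu}\,\langle\Phi\rangle_{a(\nu)}.$$
Every $a(\nu)$ on the right is nonzero, so the right-hand side vanishes by hypothesis. Thus $\langle\Phi\rangle_0$ is the zero polynomial. Its value at $y_\gamma=L(\gamma)$ is $\Phi(L,m)$. ∎

Call a solution *definable* if it takes finitely many values and, for each definable family $(L_p)$ of labellings indexed by tuples of numbers, each value is taken on a definable set of pairs $(p,m)$.

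**Proposition 5.3.** *Let $U$ be a definable solution and $\Phi=\alpha U$. If $\Phi(L,m)=0$ for all $L$ and all standard $m$, then $\Phi$ vanishes everywhere.*

*Proof.* Suppose $\Phi(L,m_0)\ne0$, and take $k$ from Lemma 5.2. Consider the definable family $L_{a,v}=(\sigma^aL)[v]$, where $v\in\{0,1\}^{B_k}$.

This family is closed under overwriting $B_k$. It is also closed under shifts: since $\gamma+a'\in B_k$ implies $\gamma\in B_k$, we have $\sigma^{a'}L_{a,v}=L_{a+a',v'}$ for some $v'$.

By Corollary 4.3 there is a least $m$ such that $\Phi(L_{a,v},m)\neq0$ for some $v$ and some $a$ with $|a|+m=m_0$. It is nonstandard, so $m\ge k$. This contradicts Lemma 5.2. ∎

## 6. Running Programs on Grids

Fix one-pass flowcharts $C$ and $D$ over $X$. Fix also a *target* $o\in O\cup\{\star\}$ and a standard *period* $c_x\ge1$ for each $x\in X$. The target $\star$ means that only termination is observed.

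We use a grid with a *head* coordinate for each $x\in X$ and a *word* coordinate for each $j\in X\uplus\{0\}$. It has the following fields.

- Each coordinate has an *end* field. The *length* of the coordinate is its first position labelled $1$. We call $L$ *finite* if all lengths exist, and write $|L|$ for their sum. The length of head coordinate $x$ is $\ell_x$.
- Word coordinate $j$ has enough fields to code a letter at each position. Before its end, it spells a word $\omega_j$ over the alphabet of paths.
- Head coordinate $x$ has a *mark* field.
- For each atom $R(\bar x)$, and each choice of a bit and a residue modulo $c_x$ for every variable $x$ in $\bar x$, there is a field depending on the head coordinates of $\bar x$.

Let $E$ be $C$ or $D$, let $L$ be finite, and let $b\in\{0,1\}^X$ be a *guess*. The *grid run* of $E$ keeps a location and, for each $x$, a position $p_x$, a residue $r_x$ modulo $c_x$ and a flag $\eta_x$. These three are initially $0$. Instructions act as follows.

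- A test $R(\bar x)$ reads the field with bits $b_x\eta_x$ and residues $r_x$, at the point given by the positions $p_x$.
- An update of $x$ with $p_x<\ell_x$ increments $p_x$. If moreover $\eta_x=0$ and the position being left is marked, it sets $\eta_x$ to $1$. This is the *marked update* of $x$.
- An update of $x$ with $p_x=\ell_x$ increments $r_x$.
- All other instructions change only the location.

Execute the assignments of this run symbolically. Let $\tau_x$ be the term produced by the marked update of $x$, if there is one, and let $\tau_0$ be the final term of $o$. Put $h_j=1$ if $\tau_j$ exists and $\omega_j$ is one of its paths, and $h_j=0$ otherwise. For $o=\star$, put $h_0=1$. Define
$$F_E(L)=\sum_{b\in\{0,1\}^X}[\text{the run with guess } b\text{ halts}]\cdot h_0\cdot\prod_{x\in X}[\,h_x=b_x\,]. \tag{5}$$
A guess is *correct* if its run, halting or not, satisfies $h_x=b_x$ for all $x$.

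**Lemma 6.1.** *If $b$ is a correct guess, then $F_E(L)=[\text{its run halts}]\cdot h_0$.*

*Proof.* Let $b'$ be another correct guess. The two runs agree at all times, by induction. Indeed, a step depends on $b_x$ only after the marked update of $x$. That update produced the same term in both runs, so $b_x=b'_x$. Hence the runs have the same $h_x$, and $b=b'$. ∎

**Lemma 6.2.** *If $C$ and $D$ are $O$-equivalent and $|L|$ is standard, then $F_C(L)=F_D(L)$.*

*Proof.* The runs visit finitely many configurations, so all notions have their ordinary meaning. We build an ordinary model on the set of terms over $X$, with the function symbols interpreted freely.

Let $t$ be a term whose leftmost branch has length $k$ and ends in the variable $x$. Give $t$ the position $\min(k,\ell_x)$ and the residue $\max(k-\ell_x,0)$ modulo $c_x$. Give it the bit $1$ exactly when there is a first marked position $p<\ell_x$, we have $k>p$, and $\omega_x$ is a path of the subterm on the leftmost branch whose own leftmost branch has length $p+1$. Let $R(t_1,\dots,t_r)$ hold if these data determine a cell of a field for $R$, and that cell is labelled $1$.

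Run $E$ in this model from the state $x\mapsto x$. Since $E$ is one-pass, after $k$ updates a tested variable $x$ holds a term whose leftmost branch ends in $x$ and consists of its $k+1$ successive values. Let $b_x=1$ iff this run gives the tested variable $x$ a value with bit $1$. Then the run coincides with the grid run for $b$, and $b$ is correct.

By Lemma 6.1, $F_E(L)=1$ iff $E$ halts in this model and, for $o\ne\star$, the final value of $o$ has the path $\omega_0$. Otherwise $F_E(L)=0$. This condition is the same for $C$ and $D$. ∎

**Lemma 6.3.** *The function $\Phi(L,m)=[\,|L|=m\,]\,(F_C(L)-F_D(L))$ has the form $\alpha U$ for a definable solution $U$ of a linear system.*

*Proof.* We use *modes* $\kappa\in X\uplus\{\top,\bullet\}$ to follow a path as the run proceeds. Let $\Pi_\top(\tau)=\mathrm{Paths}(\tau)$. Let $\Pi_\bullet(\tau)$ consist of the paths that begin with a function symbol, and let $\Pi_z(\tau)=\{u\mid zu\in\mathrm{Paths}(\tau)\}$ for $z\in X$.

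For a substitution $\theta$ of ordinary terms for variables,
$$[\,\omega\in\Pi_\kappa(\tau\theta)\,]=[\,\kappa\notin X\,]\,[\,\omega\in\Pi_\bullet(\tau)\,]+\sum_{z\in X}\ \sum_{\substack{\omega=uu'\\ u\in\Pi_\kappa(\theta z)}}[\,u'\in\Pi_z(\tau)\,]. \tag{6}$$
Indeed, the walk from the root of $\tau\theta$ either ends at a function symbol of $\tau$ or enters $\theta z$ at exactly one occurrence of one variable $z$. Since the walk is deterministic, this argument also applies to the graphs of Section 4.1.

*The unknowns.* A *state* $s$ consists of a location, residues and flags. There is a standard bound $N$ on the number of states. For each $E$, $b$ and $s$, and each partial map $\mu$ from word coordinates to modes, consider the run of $E$ from $s$ with guess $b$ and all positions $0$. Put
$$U_{E,b,s,\mu}(L,m)=[\,|L|=m\,]\cdot[\text{the run halts}]\cdot\prod_{j\in\mathrm{dom}\,\mu}[\,\tau_j\text{ exists and }\omega_j\in\Pi_{\mu(j)}(\tau_j)\,].$$
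For $o=\star$ we exclude $0$ from $\mathrm{dom}\,\mu$. One further unknown is $U_{\mathrm{size}}(L,m)=[\,|L|=m\,]$.

A run that makes $N$ consecutive steps without moving a head repeats a configuration and never halts. So halting runs have length at most $N(m+1)$, and the unknowns are definable by Corollary 4.3. In (5), each factor $[h_x=b_x]$ is $h_x$ or $1-h_x$. Multiplying out expresses $\Phi$ as a constant linear combination of unknowns, with all modes equal to $\top$.

*The equations.* For $m\ge1$, let $h$ be the unit vector of the first coordinate whose end field is $0$ at the origin. Then $U_{\mathrm{size}}(L,m)=U_{\mathrm{size}}(\sigma^hL,m-1)$. If there is no such coordinate, the value is $0$.

For the other unknowns, follow the run from $s$ until it halts or moves a head. This stretch depends only on the cells in $B_1$. If it goes on forever, the unknown is $0$. Otherwise it has at most $N$ steps, and its assignments compose to a substitution $\theta$ from a fixed finite set. Choose $w$ larger than $|X|+1$ times the length of any path in any of these substitutions, and require $m\ge w$. There are two cases.

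- *The stretch halts.* No marked update occurs, so any factor with $j\in X$ is $0$. A factor with $j=0$ is $[\omega_0\in\Pi_{\mu(0)}(\theta o)]$, which is determined by $L|_{B_w}$. The unknown is thus a multiple of $U_{\mathrm{size}}(L,m)$, with coefficient determined by $L|_{B_w}$. We substitute the equation for $U_{\mathrm{size}}$.

- *The stretch moves the head $x$.* If this is the marked update and $x\in\mathrm{dom}\,\mu$, the factor for $x$ is $[\omega_x\in\Pi_{\mu(x)}(\theta x)]$, again determined by $L|_{B_w}$. We remove $x$ from $\mathrm{dom}\,\mu$. For every other $j\in\mathrm{dom}\,\mu$ we have $\tau_j=\tau'_j\theta$, where $\tau'_j$ belongs to the rest of the run, and we expand its factor by (6).

  After multiplying out, each summand is a coefficient determined by $L|_{B_w}$ times an unknown at $(\sigma^hL,m-|h|)$. Here $h$ has entry $1$ at head coordinate $x$, and at each word coordinate it has the length of the consumed prefix $u$. So $0<|h|\le w$. No end is crossed, so $|L|=m$ iff $|\sigma^hL|=m-|h|$.

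These equations form a linear system. ∎

Combining Lemmas 6.2 and 6.3 with Proposition 5.3 gives the transfer we need.

**Corollary 6.4.** *If $C$ and $D$ are $O$-equivalent, then $F_C(L)=F_D(L)$ for every target, all periods and every finite labelling $L$, of standard size or not.*

## 7. Completeness

*Proof of Theorem 2.4.* Derivable equations are valid by soundness. Conversely, let $C$ and $D$ be $O$-equivalent. By Proposition 3.1 and symmetry, it suffices to prove the following. If $C$ halts from a state $a$ in a Henkin model, then $D$ halts from $a$ with the same values on $O$.

Build $\mathbf N$ from the run of $C$, and let $n$ be its halting time. Assuming the claim fails, we construct a labelling that contradicts Corollary 6.4.

*Cutting off the run of $D$.* The *pattern* of a configuration of $D$ consists of its location and the truth values of all atoms tested by $D$. Let $K$ be a standard bound on the number of patterns. Run $D$ for $|X|n+1$ blocks of $K$ steps.

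If $D$ halts, let $t$ be its halting time and put $\delta=0$.

Otherwise, call an update of $x$ *early* if it is among the first $n$ updates of $x$. At most $|X|n$ updates are early, so some block contains none. In that block choose times $t<t+\lambda$ with equal patterns. Let $\delta_x$ be the number of updates of $x$ between them. The numbers $\lambda$ and $\delta_x$ are standard, and if $\delta_x>0$ then $x$ has been updated at least $n$ times before $t$.

In both cases, take the period $c_x=2\delta_x$ if $\delta_x>0$, and $c_x=1$ otherwise.

*Recording both runs.* Let $k^C_x$ count the updates of $x$ in the run of $C$, and let $k^D_x$ count those in the run of $D$ before time $t$. A variable that a flowchart does not test has no updates in it. For $k\le k^E_x$, let $a^E_x(k)$ be the value of $x$ after $k$ updates, with $a^E_x(0)=a_x$. Set $\ell_x=\max(k^C_x,k^D_x)$. Note that $\ell_x=k^D_x$ whenever $\delta_x>0$.

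Suppose $a^C_x(k)\neq a^D_x(k)$ for some $k\le\min(k^C_x,k^D_x)$. Take the least such $k$, which is positive, and mark position $k-1$. By Lemma 4.5, choose $\omega_x$ to be a path of the term produced by the $k$-th update of $x$ in $C$, but not of the corresponding term in $D$. Put $b_x=1$.

If there is no such $k$, place no mark, let $\omega_x$ be empty and put $b_x=0$.

To a position $k\le\ell_x$ and a bit we associate an element of $M$. It is $a^D_x(k)$ if the bit is $0$ and $k\le k^D_x$. Otherwise it is $a^C_x(k)$ if $k\le k^C_x$, and $a_x$ in the remaining case. Label each cell for $R(\bar x)$ with zero residues by the truth value of $R$ at the associated elements. This is definable. Cells not otherwise specified are labelled $0$.

By induction on time, the grid run of $C$ with guess $b$ follows the actual run of $C$. Indeed, before a marked update the two flowcharts agree on the values they share, and after it $C$ reads its own values through the bit $1$. Likewise, the grid run of $D$ with guess $0$ follows the actual run of $D$ up to time $t$. All residues stay $0$ during these stretches.

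Both guesses are correct. This follows from the choice of the $\omega_x$, since all marked updates occur within these stretches.

*Case 1: $D$ halts at time $t$.* Then some $o\in O$ has different final values in the two runs. Take $o$ as target, and let $\omega_0$ be a path of its final term in $C$ but not of that in $D$. By Lemma 6.1, $F_C(L)=1$ and $F_D(L)=0$, a contradiction.

*Case 2: $D$ has not halted.* Take the target $\star$. We label the cells with nonzero residues so that the grid run of $D$ repeats the steps from $t$ to $t+\lambda$ forever.

For $0\le i\le\lambda$, let $u_i\in\mathbb N^X$ count the updates in the first $i$ of these steps, and let $v_i$ be the pattern at time $t+i$. Since $v_\lambda=v_0$, we may extend both sequences by $u_{i+\lambda}=u_i+\delta$ and $v_{i+\lambda}=v_i$.

For each atom $R(\bar x)$ tested by $D$ and each $i$, consider its cell with bits $0$, residues $u_i$ and positions $k^D_x$. We wish to label it by the value of $R(\bar x)$ in $v_i$.

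These requirements are consistent. Suppose $u_i$ and $u_{i'}$ have the same residues on $\bar x$. Residues and patterns both have period $2\lambda$, so we may assume $i\le i'\le i+\lambda$. Then $0\le u_{i'}-u_i\le\delta$, and the choice of the periods forces $u_i$ and $u_{i'}$ to agree on $\bar x$. So no variable of $\bar x$ is updated between $i$ and $i'$, and $v_i$ and $v_{i'}$ agree on $R(\bar x)$. Taking $i=0$ shows that the cells with zero residues keep their labels.

From time $t$ on, the heads of $D$ no longer move, since $\ell_x=k^D_x$ whenever $\delta_x>0$. Its grid run follows the locations of the $v_i$ and returns to the same configuration after $2\lambda$ steps, so it never halts. The grid run of $C$ is unaffected. By Lemma 6.1, $F_C(L)=1$ and $F_D(L)=0$, again a contradiction. ∎

### 7.1. Decidability and non-interference

**Corollary 7.1.** *$O$-equivalence of one-pass flowcharts is decidable.*

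*Proof.* Search in parallel for a derivation of the equation, and for a target, periods and a labelling of standard size with $F_C(L)\ne F_D(L)$. By soundness and Lemma 6.2, at most one search succeeds. The proof of Theorem 2.4 used equivalence only through the conclusion of Lemma 6.2. So if the second search fails, the first succeeds. ∎

Now let $O$ be the set of *low* variables and write $\pi=\pi_O$. A flowchart is *non-interfering*, in the termination-sensitive sense, if in every model two initial states that agree on $O$ lead either to two diverging runs or to two final states that agree on $O$.

**Corollary 7.2.** *A one-pass flowchart $C$ is non-interfering iff*
$$\pi;\pi^\dagger;[\![C]\!];\pi=_{\mathbb I}[\![C]\!];\pi.$$
*This property is decidable.*

*Proof.* The equation expresses non-interference, so one direction is soundness. For the other, add a primed copy of each variable outside $O$. Let $\rho$ and $\rho'$ project the enlarged state to $A^X$, using the unprimed and the primed copies respectively.

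Non-interference says that $C$ and its primed version are $O$-equivalent. Both are one-pass, so this is decidable. Moreover, Theorem 2.4 and (K4) give
$$\rho';[\![C]\!];\pi=_{\mathbb I}\rho;[\![C]\!];\pi.$$
Precompose with $\rho^\dagger$, and use the identities $\rho^\dagger;\rho'=\pi;\pi^\dagger$ and $\rho^\dagger;\rho=\mathit{id}$, which hold by (K1). ∎

### 7.2. The limits of completeness

Two classical constructions [RS59, LPP70] show that the most obvious extensions of Theorem 2.4 fail, for tapes and for every other sound effective calculus.

**Proposition 7.3.** *The following sets are not recursively enumerable:*

1. *the valid inclusions $[\![C]\!]\subseteq[\![D]\!]$ between one-pass flowcharts;*
2. *the one-pass flowcharts $C$ such that $y:=x;\,C$ is equivalent to $\mathsf{abort}$.*

*Proof.* Let the morphisms $g,g'$ be an instance of Post's correspondence problem. As in Example 2.3(3), let the heads $x$ and $z$ read words $w$ and $u$.

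For (1), let both flowcharts move their heads to the end markers. Let $C$ halt iff $w$ is nonempty and $u=g(w)$, and let $D$ halt iff $u\ne g'(w)$. The inclusion is valid iff the instance has no solution.

For (2), let $C$ read $u$ once, comparing it with $g(w)$ through $x$ and with $g'(w)$ through $y$. It halts iff $w$ is nonempty and both comparisons succeed. Then $y:=x;\,C$ always diverges iff the instance has no solution. ∎

## 8. Concluding remarks

We proved that the laws of Kleene-Cartesian tapes are complete for the equivalence of one-pass programs (Theorem 2.4), and deduced decidability and completeness for their non-interference (Corollaries 7.1 and 7.2). For arbitrary programs, the same laws derive every quantifier-free Hoare triple that has a proof with first-order invariants and logically valid side conditions (Proposition 4.4).

Completeness results for tapes were known for the trace-free calculus [BDS23] and for probabilistic Boolean circuits [BC26]. For programs with variables, Angus and Kozen extend Kleene algebra with tests by laws for assignments [AK01]. Kleene algebra with commutativity conditions is undecidable in general [XZKW26], in line with Proposition 7.3(1). Dedicated transformation systems for multitape automata are studied in [Kha03], and other decidable classes of uninterpreted programs in [Sab90, MMV19]. To our knowledge, neither Theorem 2.4 nor Corollary 7.1 was known. The latter contains the decidability theorems for deterministic multitape automata [HK91] and for logical-termal equivalence [Itk72].

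Several of our tools have a history. Nonstandard runs come from [ANS82], and Henkin semantics for transitive closure is studied in [CR20]. Step 3 of Proposition 3.1 turns an induction rule into an axiom, as in model-theoretic proofs of Parsons' theorem [Avi02]. Lemma 4.2 adapts the pseudocomplements of monotone proof complexity [AGP02], and is related to the formalisation of the Immerman–Szelepcsényi theorem in [CK04].

On the algebraic side, replacing Boolean tests by indeterminates goes back to [BCW80]. Division rings for multitape automata are due to [HK91], and indeterminates indexed by positions appear in [Wor13]. Noetherian arguments for equivalence are familiar from transducers [SMK18], and comparing terms through their paths is standard in work on logical-termal equivalence.

Our proof gives no bound on the length of derivations or on the complexity of the decision procedure. It also leaves out inner loops that reinitialise a tested variable. Proposition 7.3 forbids this in general, but not for *free* programs, which never repeat a test on the same terms. Completeness for free programs would settle the decidability of their equivalence, a question that goes back to [LPP70] and that we leave open.
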